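\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[round,authoryear]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf 1}
\newcommand{\Cr}{C^{\uparrow}}
\newcommand{\Rrho}{R_\rho}
\newcommand{\Risk}{\mathcal R_N}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\av}[1]{\langle#1\rangle}

\title{Limit theory and optimal rates for rearranged dependence measures}
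\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The rearranged Spearman and Kendall correlations, Trutschnig's $\zeta_1$ and the spectral dependence measures are functionals of the rearranged copula $\Cr$. We study how accurately they can be estimated from $N$ observations. For every absolutely continuous copula we linearise the checkerboard estimators of $\zeta_1$ and of all spectral measures, with an explicit remainder. This yields asymptotic normality and semiparametric efficiency under dependence, for Gaussian and Student copulas among others. The decisive quantity is the probability that two conditional probabilities differ by at most $\delta$. If it is $O(\delta^\gamma)$, the minimax exponent for the rearranged Spearman correlation over Lipschitz densities is $\min\{\frac12,\frac{1+\gamma}3\}$. Without such a condition, no finite smoothness gives the parametric rate. The minimax rate for $\Cr$, and for each of these measures that is of first order at independence, is $(N\log N)^{-1/3}$ if the conditional laws form a curve of bounded Wasserstein length. It is $(N\log^2N)^{-1/3}$ if the conditional distribution functions are Lipschitz in $L^p$ with $p>1$. For $p=1$ we obtain the latter rate up to a factor $(\log\log N)^{2/3}$.
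\end{abstract}

\section{Introduction}

\citet{SDS2024} showed that Spearman's $\rho$ and Kendall's $\tau$ characterise independence and complete dependence once they are evaluated at the rearranged copula $\Cr$. Their measures $\Rrho$ and $R_\tau$ keep the classical values for stochastically increasing copulas. \citet{Siburg2026} embedded $\Rrho$ and the coefficient $\xi$ of \citet{DSS2013} and \citet{Chatterjee2021} in two families $\kappa_\phi$ and $\omega_\phi$ of spectral measures. He observed that $\kappa_\phi$ grows linearly as one moves away from independence, while $\omega_\phi$ grows at most quadratically. The measure $\zeta_1$ of \citet{Trutschnig2011} also grows linearly.

Inference for $\xi$ is well developed \citep{LinHan2022,DetteHan2026}. For the measures with linear growth, two basic questions raised by \citet{SDS2024} have only partial answers. The first is the limit distribution of the checkerboard estimator, which \citet{DKV2026} found under independence. The second is the rate of convergence. \citet{AnsariWiesel2026} proved the upper bound $N^{-1/3}$ for copulas with Lipschitz kernels. \citet[Section~7]{Siburg2026} asks whether this is optimal for $\kappa_\phi$, observes the rate $N^{-1/2}$ in simulations with Gaussian and Student copulas, and notes that no rate has been proved for these two models. We show that both exponents are correct, for different classes of copulas, and we locate the boundary between the parametric and the nonparametric regime.

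\paragraph{Main results.}
Let $(U,V)\sim C$, let $L_t=\P(V\le t\mid U)$, and let $L_t'$ be an independent copy of $L_t$.

\emph{(i) Limit theory under dependence.} For every copula with a density, the checkerboard estimators of $\kappa_\phi$, $\omega_\phi$ and $\zeta_1$ are sample means up to an explicit remainder (Theorem~\ref{thm:linear}). Under margin and regularity conditions they are asymptotically normal around the true value, and efficient (Theorem~\ref{thm:clt}). Neither monotone dependence nor a bounded density is required. For $\Rrho$ this covers every Gaussian copula other than $\Pi$, at all resolutions $N^\beta$ with $\frac14<\beta<\frac12$, and Student copulas for $\beta$ close to $\frac12$ (Corollary~\ref{cor:elliptical}).

\emph{(ii) The critical exponent.} Over Lipschitz densities with $\int_0^1\P(|L_t-L_t'|\le\delta)\,\dd t\le A\delta^\gamma$, the minimax risk for $\Rrho$ is $N^{-\min\{1/2,(1+\gamma)/3\}+o(1)}$. The checkerboard estimator with resolution $N^{1/3}$ attains this exponent without knowing $\gamma$ (Theorem~\ref{thm:critical}).

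\emph{(iii) The price of linear growth.} No functional that grows linearly at independence, in the sense of Definition~\ref{def:first}, can be estimated uniformly at the rate $N^{-1/2}$. This remains true if any fixed number of derivatives of the density are bounded (Theorem~\ref{thm:lower}).

\emph{(iv) Minimax rates.} For $\Cr$ itself and for each of $\Rrho$, $R_\tau$, $\zeta_1$ and $\kappa_\phi$, Theorem~\ref{thm:minimax} gives the following rates.
\begin{center}
\begin{tabular}{ll}
\hline
Assumption on $u\mapsto\partial_1C(u,\cdot)$ & Minimax rate\\
\hline
bounded length in $L^1$ & $(N\log N)^{-1/3}$\\
Lipschitz in $L^p$, $1<p\le\infty$ & $(N\log^2N)^{-1/3}$\\
Lipschitz in $L^1$ & $(N\log^2N)^{-1/3}$, up to $(\log\log N)^{2/3}$\\
\hline
\end{tabular}
\end{center}
The first row includes all stochastically increasing, Gaussian and Student copulas. The last row is the assumption of \citet{AnsariWiesel2026}. Their exponent $\frac13$ is therefore optimal, although their rate is not. We do not determine the iterated logarithm in that row.

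\paragraph{Related work.}
Consistency of checkerboard estimators is due to \citet{JGT2021} and \citet{SDS2024}. The limit theorem of \citet{DKV2026} needs a centring term larger than $N^{-1/2}$. Independence violates the margin condition for $\kappa_\phi$, so their result and (i) are complementary. \citet{DetteHan2026} develop the efficiency theory for $\xi$, which is a quadratic functional of the conditional distribution functions. Margin conditions come from classification \citep{MammenTsybakov1999}. Their use to linearise an optimal value is familiar from \citet{AudibertTsybakov2007} and \citet{LuedtkeLaan2016}.

Our lower bounds use priors with matching moments, and our upper bounds use unbiased estimation of a trigonometric approximation. Both ideas go back to the work of \citet{LNS1999} on the $L^1$ norm of a signal in white noise; see also \citet{CaiLow2011}. \citet{HJM2020} obtain the rate $(N\log N)^{-s/(2s+1)}$ for that problem over Besov balls with finite integrability index, and the first row of the table is a counterpart of their result. For the other rows we combine many resolutions. In doing so we have to smooth in $t$ at a scale that depends on the resolution, because the Lipschitz condition holds only on average over $t$. Throughout, we pass from stop-loss transforms to $\Cr$ by the duality emphasised by \citet{Siburg2026}.

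\section{Preliminaries}\label{sec:prelim}

\subsection{The rearranged copula and its functionals}

For $(U,V)\sim C$ let $f_t(u)=\P(V\le t\mid U=u)$, chosen to be a distribution function in $t\in\mathbb R$ for each $u\in(0,1)$. Let $L_t^*$ be the decreasing rearrangement of $L_t=f_t(U)$, and put $\Theta_t(q)=\E(L_t-q)_+$. The rearranged copula is the stochastically increasing copula
\begin{equation}\label{eq:dual}
\Cr(x,t)=\int_0^xL_t^*=\max\Bigl\{\int_0^1\chi f_t:\ 0\le\chi\le1,\ \int_0^1\chi=x\Bigr\}=\min_{q\in[0,1]}\{xq+\Theta_t(q)\},
\end{equation}
see \citet{SDS2024} and \citet[Section~2]{Siburg2026}. The minimum is attained at $q=L_t^*(x)$, and the maximum at a function with $\one\{f_t>q\}\le\chi\le\one\{f_t\ge q\}$.

A spectrum $\phi$ is a bounded, nonincreasing, nonconstant probability density on $(0,1)$. With $\nu_\phi=-\dd\phi$, $N_\phi=\int_0^1\!\int_0^t(\phi(s)-1)\,\dd s\,\dd t$ and $\Pi(u,v)=uv$, put
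\begin{gather*}
\kappa_\phi(C)=\frac1{N_\phi}\iint(\Cr-\Pi)(x,t)\,\nu_\phi(\dd x)\,\dd t,\qquad\zeta_1(C)=6\int_0^1\Theta_t(t)\,\dd t,\\
\omega_\phi(C)=\frac1{N_\phi}\iint\bigl(\Theta_t(q)-(t-q)_+\bigr)\,\nu_\phi(\dd q)\,\dd t .
\end{gather*}
For $\phi(s)=2(1-s)$ one has $\kappa_\phi=\Rrho=\rho(\Cr)$ and $\omega_\phi=\xi$. We also consider $R_\tau(C)=\tau(\Cr)$. For functions on the unit square let
\[
\norm H:=\int_0^1\sup_x|H(x,t)|\,\dd t .
\]
Then $\zeta_1(C)=6\norm{\Cr-\Pi}$ and $\Rrho(C)=3\int_0^1\E|L_t-L_t'|\,\dd t$ \citep[Theorem~3.1]{Siburg2026}. We write $\norm\cdot_p$ for $L^p$ norms. The symbols $\lesssim$ and $\asymp$ hide constants that depend only on the measure and on the parameters of the model.

\subsection{Measures of first order}

For measurable $g$ with $|g|\le1$ and $\int_0^1g=0$, let $C_g$ be the copula with density $1+g(u)(1-2v)$. It satisfies $f_t(u)=t+t(1-t)g(u)$.

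\begin{definition}\label{def:first}
A functional $\mu$ of copulas is \emph{of first order} if $c_1\norm g_1\le\mu(C_g)\le c_2\norm g_1$ for all such $g$ and some $c_1,c_2>0$. It is \emph{Lipschitz} if $|\mu(C)-\mu(D)|\lesssim\norm{\Cr-D^\uparrow}$ for all copulas $C,D$.
\end{definition}

\begin{lemma}\label{lem:first}
The measures $\kappa_\phi$, $\zeta_1$ and $R_\tau$ are Lipschitz and of first order.
\end{lemma}

\begin{proof}
The Lipschitz property of $\kappa_\phi$ and $\zeta_1$ is immediate. Since $\tau(D)-\tau(D')=4\int(D-D')\,\dd(D+D')$ and copulas have uniform margins, $|\tau(D)-\tau(D')|\le8\norm{D-D'}$. The same identity and $\Cr\ge\Pi$ give $R_\tau\ge\Rrho/3$. Finally, $(C_g^\uparrow-\Pi)(x,t)=t(1-t)\Gamma(x)$, where $\Gamma(x)=\int_0^xg^*$ is concave, vanishes at $0$ and $1$, and has maximum $\frac12\norm g_1$. Hence $\frac12\norm g_1\min\{x,1-x\}\le\Gamma(x)\le\frac12\norm g_1$, which gives the two-sided bounds.
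\end{proof}

\subsection{Models and risks}

We observe $N$ independent pairs with copula $C$ and unknown continuous margins, and $(U_k,V_k)$ denote their probability integral transforms. For $\Lambda>0$ consider the following classes of copulas:
\begin{itemize}
\item $\mathcal V(\Lambda)$: $\sum_j\norm{f_\cdot(u_j)-f_\cdot(u_{j-1})}_1\le\Lambda$ for all $u_0<u_1<\dots<u_k$;
\item $\mathcal L_p(\Lambda)$, $1\le p\le\infty$: $\norm{f_\cdot(u)-f_\cdot(u')}_p\le\Lambda|u-u'|$ for all $u,u'$;
\item $\mathcal S_s(\Lambda)$, $s=1,2,\dots$: there is a density $c$, and all partial derivatives of $c-1$ of order at most $s$ are bounded by $\Lambda$.
\end{itemize}
Thus $\mathcal S_s(\Lambda)\subset\mathcal L_\infty(\Lambda)\subset\mathcal L_p(\Lambda)\subset\mathcal L_1(\Lambda)\subset\mathcal V(\Lambda)$. The $L^1$ distance of distribution functions is the Wasserstein distance, so $\mathcal L_1(\Lambda)$ is the class of copulas with Lipschitz kernels. If each $f_t$ has at most $k$ intervals of monotonicity, then $C\in\mathcal V(k)$. The minimax risk over a class $\mathcal C$ is
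\[
\Risk(\mu,\mathcal C):=\inf_{\hat\mu}\sup_{C\in\mathcal C}\E|\hat\mu-\mu(C)|.
\]
Our estimators use ranks only, and our lower bounds hold even if the margins are known.

\section{The checkerboard estimator}\label{sec:checker}

Let $N=mn$, and let $R_k$ and $S_k$ be the ranks of $U_k$ and $V_k$. If the resolution $m$ does not divide $N$, we discard fewer than $m$ observations. The empirical checkerboard copula $\hat C_N$ spreads the mass of observation $k$ uniformly over the cell $(\lceil R_k/n\rceil,\lceil S_k/n\rceil)$ of the regular $m\times m$ grid. The observations with $\lceil R_k/n\rceil=i$ form the $i$-th \emph{strip}, and $\av\cdot$ denotes the average over a strip. For $u\in(\frac{i-1}m,\frac im]$ the conditional distribution function of $\hat C_N$ is
\begin{equation}\label{eq:b}
\hat f_t(u)=\av b,\qquad b_k:=\min\bigl\{1,(mt-\lceil S_k/n\rceil+1)_+\bigr\},\qquad\frac1N\sum_{k=1}^Nb_k=t .
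\end{equation}

\subsection{A linear expansion}

In this section $\mu$ is $\kappa_\phi$, $\omega_\phi$ or $\zeta_1$, and $C$ has a density $c$, extended by zero outside the unit square. The \emph{level measure} of $\mu$ is $\lambda(\dd q,\dd t)=\lambda_t(\dd q)\,\dd t$, where
\[
\lambda_t=\begin{cases}\text{the image of $\nu_\phi/N_\phi$ under $L_t^*$},&\mu=\kappa_\phi,\\ \nu_\phi/N_\phi,&\mu=\omega_\phi,\\ 6\,\delta_t,&\mu=\zeta_1.\end{cases}
\]
For $\Rrho$, the measure $\lambda_t$ is $12$ times the law of $L_t$. With $p_{q,t}(v):=\int_0^1\one\{f_t(u)>q\}\,c(u,v)\,\dd u$ define the bounded functions
\[
\psi_{q,t}(u,v):=\bigl(\one\{v\le t\}-q\bigr)\one\{f_t(u)>q\}-p_{q,t}(t)\one\{v\le t\},\qquad\Psi:=\int\psi_{q,t}\,\lambda(\dd q,\dd t).
\]
Let $P$ be the law of $(U,V)$ and $P_N$ the empirical law of the $(U_k,V_k)$.

To describe the remainder put
\[
h:=\frac2m,\qquad\sigma:=\frac{\log N}{\sqrt n},\qquad\epsilon(q):=\sigma\sqrt{q(1-q)}+\sigma^2 .
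\]
Let $f^+(u,t)$ and $f^-(u,t)$ be the supremum and the infimum of $f_{t'}(u')$ over $|u'-u|\le h$ and $|t'-t|\le h$, and let $w:=f^+-f^-$. Define
\begin{align*}
\mathcal A&:=\iint\epsilon(q)\,\one\{|f_t(u)-q|\le2\epsilon(q)\}\,\dd u\,\dd\lambda,\\
\mathcal B&:=\iint w\,\one\bigl\{\dist(q,[f^-,f^+])\le\min\{w,\epsilon(q)\}\bigr\}\,\dd u\,\dd\lambda,\\
\Delta(h)&:=\sup_{|s|\le h}\int_0^1\!\!\int_0^1|c(u,t+s)-c(u,t)|\,\dd u\,\dd t .
\end{align*}
The term $\mathcal A$ accounts for sampling noise and $\mathcal B$ for discretisation. Each counts an error only where it can move $f_t(u)$ across the level $q$.

\begin{theorem}[Linearisation]\label{thm:linear}
For every copula with a density and every $m\le\sqrt N/\log N$,
\[
\E\bigl|\mu(\hat C_N)-\mu(C)-(P_N-P)\Psi\bigr|\lesssim\mathcal A+\mathcal B+h\,\Delta(h)+(Nm)^{-1/2},
\]
with a constant that depends only on $\mu$.
\end{theorem}

\begin{proof}
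Fix $(q,t)$. Write $\epsilon=\epsilon(q)$, $\iota_k=\one\{f_t(U_k)>q\}$, $B_k=\one\{V_k\le t\}$, $B_k^\pm=\one\{V_k\le t\pm h\}$ and $\theta_k^\pm=f_{t\pm h}(U_k)$. Let $\hat\Theta_t(q)=\int_0^1(\hat f_t-q)_+$, and put
\[
r(q,t):=\int_0^1(w+\epsilon)\,\one\{f^--\epsilon\le q\le f^++\epsilon\}\,\dd u .
\]
Separating the cases $w\le\epsilon$ and $w>\epsilon$ shows that $\int r\,\dd\lambda\le2\mathcal A+2\mathcal B$.

\emph{Step 1 (a likely event).} By the Dvoretzky--Kiefer--Wolfowitz inequality, $|R_k/N-U_k|\le1/m$ and $|S_k/N-V_k|\le1/m$ for all $k$, with probability $1-O(N^{-1})$. In that case $B_k^-\le b_k\le B_k^+$. Moreover, $\theta_k^\pm$ and $f_t(U_k)$ lie in $[f^-(u,t),f^+(u,t)]$ whenever $k$ is in strip $i$ and $u\in(\frac{i-1}m,\frac im]$.

Given the $U_k$, the strips are fixed and the $B_k^\pm$ are independent over $k$, with means $\theta_k^\pm$. Their average variance in a strip is at most $\av{\theta^\pm}(1-\av{\theta^\pm})$. Since $n\sigma^2=\log^2N$, Bernstein's inequality shows that with probability $1-O(N^{-1})$
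\begin{equation}\label{eq:bern}
\bigl|\av{a(B^\pm-\theta^\pm)}\bigr|\le\tfrac1{10}\epsilon(\av{\theta^\pm})\le\tfrac3{20}\epsilon+\tfrac1{20}\bigl|\av{\theta^\pm}-q\bigr|
\end{equation}
for all strips, both signs and $a\in\{\iota,1-\iota\}$. The second inequality follows from $\epsilon(q')\le\epsilon(q)+\sigma|q'-q|^{1/2}$. All quantities below are bounded, so the complement of these events contributes $O(N^{-1})$ to expectations.

\emph{Step 2 (removing the positive part).} Fix $u$ and its strip. If $f^+<q-\epsilon$, adding \eqref{eq:bern} over the two choices of $a$ gives $\hat f_t(u)\le\av{B^+}<q$. Also $f_t(u)<q$, and all $\iota_k$ in the strip vanish. Symmetrically, if $f^->q+\epsilon$, then $\hat f_t(u)>q$, $f_t(u)>q$ and all $\iota_k$ equal one. In both cases $(\hat f_t(u)-q)_+=\av{\iota(b-q)}$.

In the remaining case $|\theta_k^\pm-q|\le w+\epsilon$ throughout the strip. Then \eqref{eq:bern} and $B^-\le b\le B^+$ give $|\av{a(b-q)}|\le2(w+\epsilon)$ for both $a$, and hence $|\hat f_t(u)-q|\le4(w+\epsilon)$. Integrating over $u$ yields
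\[
\Bigl|\hat\Theta_t(q)-\frac1N\sum_k\iota_k(b_k-q)\Bigr|\le6\,r(q,t).
\]

\emph{Step 3 (removing the ranks).} Write $p=p_{q,t}$. By \eqref{eq:b} and $\E[\iota_k(B_k-q)]=\Theta_t(q)$,
\[
\frac1N\sum_k\iota_k(b_k-q)=\Theta_t(q)+(P_N-P)\psi_{q,t}+\frac1N\sum_k(b_k-B_k)\bigl(\iota_k-p(t)\bigr).
\]
Now condition on the $V_k$. The numbers $b_k-B_k$ are then fixed, and the $\iota_k$ are independent with means $p(V_k)$. With probability $1-O(N^{-1})$ we have $|b_k-B_k|\le\one\{|V_k-t|\le h\}$ for all $k$. Therefore
\begin{align*}
\E\Bigl|\frac1N\sum_k(b_k-B_k)\bigl(\iota_k-p(V_k)\bigr)\Bigr|&\lesssim(h/N)^{1/2},\\
\E\Bigl|\frac1N\sum_k(b_k-B_k)\bigl(p(V_k)-p(t)\bigr)\Bigr|&\lesssim\int_{-h}^h\int_0^1|c(u,t+s)-c(u,t)|\,\dd u\,\dd s+N^{-1}.
\end{align*}
The total mass of $\lambda_t$ depends only on $\mu$. Integration against $\lambda$ thus gives the asserted bound with $\int(\hat\Theta_t(q)-\Theta_t(q))\,\dd\lambda$ in place of $\mu(\hat C_N)-\mu(C)$. For $\omega_\phi$ and $\zeta_1$ these two quantities coincide.

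\emph{Step 4 (duality).} For $\kappa_\phi$ take $q=L_t^*(x)$ and the maximiser $\chi$ in \eqref{eq:dual}. Then $\Cr(x,t)=xq+\Theta_t(q)$, while \eqref{eq:dual} for $\hat C_N$ gives
\[
0\le xq+\hat\Theta_t(q)-\hat C_N^\uparrow(x,t)\le\int_0^1\bigl[(\hat f_t-q)_+-\chi\,(\hat f_t-q)\bigr]\,\dd u .
\]
The integrand vanishes in the first two cases of Step~2 and is at most $4(w+\epsilon)$ in the third. So the right-hand side is at most $4r(q,t)$ on the event of Step~1. Integration against $\nu_\phi(\dd x)\,\dd t/N_\phi$ completes the proof.
\end{proof}

\subsection{Normality and efficiency}

\begin{proposition}\label{prop:gradient}
Suppose that every $f_t$ is continuous and that $\P(L_t=q)=0$ for $\lambda$-almost all $(q,t)$. Let $g$ be a bounded function on the unit square with $Pg=0$, and let $C^\eta$ be the copula of $(1+\eta g)P$. Then $\mu(C^\eta)=\mu(C)+\eta P(\Psi g)+o(\eta)$ as $\eta\to0$.
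\end{proposition}

\begin{proof}
Put $B=\one\{V\le t\}$ and $\iota=\one\{f_t>q\}$. Under the perturbed law, $U$ has a density $\varrho_\eta=1+O(\eta)$, and the $t$-quantile of $V$ is $y=t-\eta\E[gB]+O(\eta^2)$, uniformly in $t$. Let
\[
H(u):=\int_0^1\bigl(\one\{v\le y\}-q\bigr)\bigl(1+\eta g(u,v)\bigr)c(u,v)\,\dd v .
\]
The stop-loss transform of $C^\eta$ at $(q,t)$ is $\int_0^1H_+$. By continuity of translations in $L^1$,
\[
H=f_t-q+\eta k+o(\eta)\quad\text{in }L^1(\dd u\,\dd\lambda),\qquad k(u):=\E[(B-q)g\mid U=u]-c(u,t)\E[gB].
\]
Since $f_t(u)\ne q$ almost everywhere, dominated convergence gives $\iint|H_+-\iota H|\,\dd u\,\dd\lambda=o(\eta)$. As $\int_0^1\iota k=P(\psi_{q,t}g)$, the claim follows for $\omega_\phi$ and $\zeta_1$.

For $\kappa_\phi$ and $q=L_t^*(x)$, formula \eqref{eq:dual} gives $\int\chi H\le(C^\eta)^\uparrow(x,t)-xq\le\int H_+$ whenever $0\le\chi\le1$ and $\int\chi\varrho_\eta=x$. We have $\int\iota\varrho_\eta=x+O(\eta)$. An admissible $\chi$ is therefore obtained by moving the threshold in $\iota$, which changes $\iota$ on a set of measure $O(\eta)$. On this set $|f_t-q|$ tends to zero uniformly, because $L_t^*$ is continuous on $(0,1)$. Hence the integral of $|\chi-\iota|\,|H|$ against $\dd u\,\nu_\phi(\dd x)\,\dd t$ is $o(\eta)$, and the two bounds agree to first order.
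\end{proof}

Bounded centred scores are dense among the centred functions in $L^2(P)$. Thus $\Psi-P\Psi$ is the efficient influence function in the model of all laws with continuous margins. An estimator that equals $\mu(C)+(P_N-P)\Psi+o_P(N^{-1/2})$ is then regular and attains the smallest possible asymptotic variance \citep[Lemma~25.23]{vdV1998}; we call it \emph{efficient}.

Let $G(q)=\log(q/(1-q))$. For $\gamma\in(0,1)$ we use two margin conditions, each required for all $\delta>0$:
\begin{align}
\int\P(|L_t-q|\le\delta)\,\dd\lambda&\lesssim\delta^\gamma,\label{eq:M}\\
\int\P(|G(L_t)-G(q)|\le\delta)\,\dd\lambda&\lesssim\delta^\gamma.\label{eq:MG}
\end{align}
The second allows $L_t$ to accumulate near $0$ and $1$. For $\kappa_\phi$ with Lipschitz $\phi$, it suffices to check them with $L_t'$ in place of $q$ and $\dd t$ in place of $\dd\lambda$. For $\omega_\phi$ with Lipschitz $\phi$, and so for $\xi$, they always hold.

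Put $D_\tau=(0,1)^2\setminus[\tau,1-\tau]^2$. We say that $C$ has \emph{polynomial singularities} if there is $A\ge1$ such that, for all $\tau\in(0,\frac12)$, the functions $c$ and $(u,t)\mapsto G(f_t(u))$ are Lipschitz on $[\tau,1-\tau]^2$ with constant $A\tau^{-A}$, and
\begin{equation}\label{eq:layer}
\iint_{D_\tau}|\partial_uf_t(u)|\,\dd u\,\dd t\le A\tau^{1/A}.
\end{equation}

\begin{theorem}[Central limit theorem]\label{thm:clt}
Let $m\asymp N^\beta$, and assume one of the following.
\begin{enumerate}
\item[\textup{(a)}] $C$ has a Lipschitz density, \eqref{eq:M} holds with some $\gamma>\frac12$, and $\frac1{2(1+\gamma)}<\beta<\frac\gamma{1+\gamma}$. This range contains $\beta=\frac13$.
\item[\textup{(b)}] $C$ has polynomial singularities, \eqref{eq:MG} holds for all $\gamma<1$, and $\beta_0<\beta<\frac12$, where $\beta_0=4A^2/(8A^2+1)$.
\end{enumerate}
Then $\mu(\hat C_N)$ is efficient, and
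\[
\sqrt N\bigl(\mu(\hat C_N)-\mu(C)\bigr)\xrightarrow{\ d\ }\mathcal N\bigl(0,\Var\Psi(U,V)\bigr).
\]
\end{theorem}

\begin{proof}
Proposition~\ref{prop:gradient} applies in both cases, so it suffices to show that the bound of Theorem~\ref{thm:linear} is $o(N^{-1/2})$.

(a) Here $w\lesssim h$, $\Delta(h)\lesssim h$ and $\epsilon\le\sigma$ for large $N$. By \eqref{eq:M},
\begin{equation}\label{eq:lipbound}
\mathcal A+\mathcal B+h\Delta(h)\lesssim\sigma^{1+\gamma}+h^{1+\gamma},
\end{equation}
which is $o(N^{-1/2})$ in the stated range.

(b) Write $v=q(1-q)$. Levels with $v\le100\sigma^2$ contribute $O(\sigma^2)$ to $\mathcal A$. For the others $\epsilon(q)\le1.1\,\sigma\sqrt v\le v/4$, so $|L_t-q|\le2\epsilon(q)$ implies $|G(L_t)-G(q)|\le5\sigma/\sqrt v$. Summing \eqref{eq:MG} over the ranges $2^{-j-1}<v\le2^{-j}$ gives
\begin{equation}\label{eq:noise}
\mathcal A\lesssim\sigma^2+\sum_{j\ge0}\sigma2^{-j/2}\bigl(\sigma2^{j/2}\bigr)^\gamma\lesssim\sigma^{1+\gamma}.
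\end{equation}
For $\beta<\frac12$ and $\gamma$ close to one this is $o(N^{-1/2})$.

Next take $\tau=h^{1/(4A)}$. We have
\[
w(u,t)\le f_{t+h}(u)-f_{t-h}(u)+\int_{|u'-u|\le h}\bigl(|\partial_uf_{t+h}(u')|+|\partial_uf_{t-h}(u')|\bigr)\,\dd u' .
\]
Fubini's theorem, $P(D_{2\tau})\le8\tau$ and \eqref{eq:layer} give $\iint_{D_\tau}w\lesssim h\tau^{1/A}$. Outside $D_\tau$ we have $G(f^+)-G(f^-)\lesssim h\tau^{-A}=h^{3/4}$, and hence $w\lesssim h^{3/4}f_t(1-f_t)$. There $|f_t(u)-q|\le2w$ implies $|G(f_t(u))-G(q)|\lesssim h^{3/4}$. Using \eqref{eq:MG} with $\gamma=\frac12$ we get $\mathcal B\lesssim h\tau^{1/A}+h^{9/8}$. The same splitting gives $\Delta(h)\lesssim\tau+h^{3/4}$. Thus $\mathcal B+h\Delta(h)\lesssim h^{1+1/(8A^2)}$, which is $o(N^{-1/2})$ for $\beta>\beta_0$.
\end{proof}

\subsection{Gaussian and Student copulas}

\begin{corollary}\label{cor:elliptical}
Let $\mu=\kappa_\phi$ with a Lipschitz spectrum, for instance $\mu=\Rrho$. The conclusion of Theorem~\ref{thm:clt} holds
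\begin{enumerate}
\item[\textup{(a)}] for the Gaussian copula with correlation $0<|r|<1$ and every $\beta\in(\frac14,\frac12)$;
\item[\textup{(b)}] for the Student copula with $|r|<1$ and $k\ge1$ degrees of freedom, and every $\beta<\frac12$ sufficiently close to $\frac12$.
\end{enumerate}
\end{corollary}

\begin{proof}
Write $\bar u=\min\{u,1-u\}$ and $\ell=\log N$.

(a) By reflection assume $r>0$. Then $f_t(u)=\Phi(z)$, where $z=(y-rx)/\sqrt{1-r^2}$, $x=\Phi^{-1}(u)$ and $y=\Phi^{-1}(t)$. The derivative of $G\circ\Phi$ is bounded away from zero, so \eqref{eq:MG} and \eqref{eq:noise} hold for all $\gamma<1$. We have $(\Phi^{-1})'(t)\lesssim1/\bar t$. Comparing two normal laws with the same variance therefore gives $\int|c(u,t+s)-c(u,t)|\,\dd u\lesssim\min\{1,h/\bar t\}$ for $|s|\le h$, and $\Delta(h)\lesssim h\ell$.

In $\mathcal B$ we may take $q=f_t(u')$ with $u'$ uniformly distributed. Monotonicity gives $\int f^+\dd u\le t+2h$ and $\int f^-\dd u\ge t-2h$, so $\int w\,\dd u\le4h$ for every $t$. Put $u_0=h\ell^2$. The region $\bar t\le u_0$ contributes $O(hu_0)$.

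If $\bar u,\bar t>u_0$, then $|x|,|z|\lesssim\sqrt\ell$. Over the window that defines $f^\pm$, the variable $z$ changes by $O(\zeta)$, where $\zeta=h/\bar u+h/\bar t\le2/\ell^2$. On this scale $\Phi'$ is constant up to a factor $1+o(1)$. Hence $|f_t(u')-f_t(u)|\le2w$ forces $|\Phi^{-1}(u')-x|\lesssim\zeta$. This has probability $O(\Phi'(x)\zeta)=O(\ell h/\bar t)$, since $\Phi'(x)\lesssim\ell\bar u$. The region contributes $O(h^2\ell^2)$.

Finally let $u\le u_0<\bar t$; the case $u\ge1-u_0$ is symmetric. Put $f_0=f_{t-h}(2u_0)\le f^-$. If $1-f_0\le\ell\sigma$, then $w\le\ell\sigma$. If $f_0\le\ell\sigma$, then $t-h=\int f_{t-h}\le2u_0+\ell\sigma$. These two cases contribute $O(u_0^2+u_0\ell\sigma)$. Otherwise $f_t(u')\ge f_0-\sigma$ implies $G(f_t(u'))\ge G(f_0)-4/\ell$. Then $\Phi^{-1}(u')\le\Phi^{-1}(2u_0)+O(1/\ell)$, so $u'\lesssim u_0$, and the contribution is $O(u_0^2)$. Altogether $\mathcal B\lesssim\ell^4(h^2+h\sigma)=o(N^{-1/2})$. Now apply Theorem~\ref{thm:linear} and Proposition~\ref{prop:gradient}.

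(b) Let $T_k$ be the Student distribution function, $T_k^{-1}(u)=\sqrt k\tan\alpha$ and $y=T_k^{-1}(t)$. The conditional distribution function is
\[
f_t(u)=T_{k+1}\bigl(R_t\cos(\alpha+\alpha_t)\bigr),\qquad R_t^2=\frac{k+1}{1-r^2}\Bigl(r^2+\frac{y^2}k\Bigr),
\]
with a phase $\alpha_t$. For uniform $u$, the angle $\alpha\in(-\frac\pi2,\frac\pi2)$ has a bounded density, proportional to $\cos^{k-1}\alpha$. So $\cos(\alpha+\alpha_t)$ has a density $O((1-s^2)^{-1/2})$, which is bounded in $L^p$ for each $p<2$. By Young's and H\"older's inequalities, two independent copies differ by at most $\delta$ with probability $O(\delta^\gamma)$, for each $\gamma<1$ and uniformly in $t$. Since $(G\circ T_{k+1})'(z)\gtrsim1/(1+|z|)$, we obtain
\[
\P(|G(L_t)-G(L_t')|\le\delta)\lesssim\delta^\gamma(1+1/R_t)^\gamma .
\]
This is integrable in $t$ because $R_t\gtrsim|t-\frac12|$, and \eqref{eq:MG} follows.

On $[\tau,1-\tau]^2$ both quantiles are $O(\tau^{-1/k})$, and the derivatives of $c$ and $G\circ f$ are bounded by polynomials in them. Each $f_t$ has at most two intervals of monotonicity, so its total variation is at most $2$. Its variation over $\{\bar u\le\tau\}$ is also $O(R_t\tau^{1/k})=O((\tau/\bar t)^{1/k})$. These two bounds give \eqref{eq:layer}, and Theorem~\ref{thm:clt}(b) applies.
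\end{proof}

\begin{remark}
If every $f_t$ is strictly decreasing and $q=f_t(x)$, then almost everywhere
\[
\psi_{q,t}(u,v)=\one\{u\le x,v\le t\}-\partial_1C(x,t)\one\{u\le x\}-\partial_2C(x,t)\one\{v\le t\}.
\]
This is the influence function of the empirical copula. Under the hypotheses above, $\Rrho(\hat C_N)$ then has the same limit law as Spearman's sample correlation, so nothing is lost by not assuming monotone dependence. A non-monotone example for Theorem~\ref{thm:clt}(a) is $C_g$ with $g(u)=\cos2\pi u$. Here \eqref{eq:M} holds for $\Rrho$ and all $\gamma<1$, by the argument with Young's inequality just given.
\end{remark}

\section{Lower bounds}\label{sec:lower}

\subsection{Two priors}

To treat all measures of first order at once, we need priors whose first absolute moments differ by an arbitrarily large factor.

\begin{lemma}\label{lem:priors}
Let $n\ge2$ be even, $0<\varepsilon\le\frac12$ and $a=\varepsilon/n$. There are probability measures $\pi_0,\pi_1$ on $\{0\}\cup\{a\le|x|\le1\}$ with the same moments up to order $n$ and
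\[
\int|x|\,\dd\pi_0\le\varepsilon a,\qquad\frac a2\le\int|x|\,\dd\pi_1\le a .
\]
\end{lemma}

\begin{proof}
Let $x_1,\dots,x_n$ be the zeros of the Chebyshev polynomial $T(x)=\cos(n\arccos x)$. From $T(x)/T(0)=1-\frac12n^2x^2+\dots$ we get $\sum_kx_k^{-2}=n^2$, and so $|x_k|\ge1/n\ge2a$. Since $|T'(x_k)|\ge n$, the Lagrange weights $l_k=T(a)/(T'(x_k)(a-x_k))$ satisfy $|l_k|\le2/(n|x_k|)$.

Put $\varrho=\sum_ka^2l_kx_k^{-2}\delta_{x_k}$. Interpolation of $x^{j-2}$ gives $\int x^j\,\dd\varrho=a^j$ for $2\le j\le n$. The bounds above give $\int|x|\,\dd|\varrho|\le2\varepsilon a$ and $\int\dd|\varrho|\le2\varepsilon^2$. Let $\pi_0$ and $\pi_1$ be the symmetrisations of $\frac12\varrho^+$ and $\frac12(\delta_a+\varrho^-)$, completed to probability measures by atoms at zero.
\end{proof}

Let $W$ be supported in $[0,1]$ with $|W|\le1$ and $\int W=0$. Let $|g_0|\le\frac12$, $\int_0^1g_0=0$, $0<b\le\frac12$ and $\mathcal I\subset\{0,\dots,m-1\}$. Consider the random function
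\begin{equation}\label{eq:g}
g(u)=g_0(u)+b\sum_{i\in\mathcal I}\vartheta_iW(mu-i),
\end{equation}
where the $\vartheta_i$ are independent with law $\pi_j$. Let $Q_j$ be the resulting law of a sample of size $N$ from $C_g$.

\begin{lemma}\label{lem:tv}
If $\pi_0,\pi_1$ are supported in $[-1,1]$ and have the same moments up to order $n$, and if $\alpha:=4eb^2N/(mn)\le\frac14$, then $d_{\mathrm{TV}}(Q_0,Q_1)\le m\alpha^{n/2}$.
\end{lemma}

\begin{proof}
The $U_k$ have the same law under $Q_0$ and $Q_1$. Given them, both laws are products over the $m$ intervals. Consider the $i$-th interval, and suppose it contains $N_i$ observations. Relative to $C_{g_0}$, their likelihood is $\prod_k(1+b\vartheta_iZ_k)$, where the variables
\[
Z_k=\frac{W(mU_k-i)(1-2V_k)}{1+g_0(U_k)(1-2V_k)}
\]
are conditionally independent and centred under $C_{g_0}$, with $|Z_k|\le2$. By orthogonality, the coefficient of $\vartheta_i^j$ has $L^2$ norm at most $(2b)^j\binom{N_i}j^{1/2}$. The terms with $j\le n$ cancel in the difference of the mixtures, and $\E\binom{N_i}j\le(eN/(mj))^j$. So each interval contributes at most $\sum_{j>n}\alpha^{j/2}\le\alpha^{n/2}$.
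\end{proof}

We use the standard reduction to testing. Suppose that $d_{\mathrm{TV}}(Q_0,Q_1)\to0$. Suppose also that, with probability tending to one, $C_g\in\mathcal C$ under both priors, $\mu(C_g)\le\mu_0$ under the first and $\mu(C_g)\ge\mu_0+\delta_N$ under the second. Comparing an estimator with $\mu_0+\delta_N/2$ defines a test, whose error probabilities add up to at least $1-o(1)$. By Markov's inequality,
\begin{equation}\label{eq:test}
\Risk(\mu,\mathcal C)\ge\bigl(\tfrac14-o(1)\bigr)\delta_N .
\end{equation}

\subsection{The price of linear growth}

\begin{theorem}\label{thm:lower}
For every functional $\mu$ of first order, every $\Lambda>0$ and every integer $s\ge1$,
\[
\Risk(\mu,\mathcal S_s(\Lambda))\gtrsim\frac1{\log N}\Bigl(\frac{\log N}N\Bigr)^{s/(2s+1)},\qquad\Risk(\mu,\mathcal V(\Lambda))\gtrsim(N\log N)^{-1/3}.
\]
\end{theorem}

\begin{proof}
In \eqref{eq:g} take $g_0=0$, all $m$ intervals, and a smooth $W\ne0$ with compact support in $(0,1)$. Use Lemma~\ref{lem:priors} with $n=2\lceil\log N\rceil$ and $\varepsilon=c_1/(16c_2)$. With a small constant $c_0$ put
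\begin{alignat*}{3}
m&=\lceil(N/\log N)^{1/(2s+1)}\rceil,&\qquad b&=c_0m^{-s}&\qquad&\text{for }\mathcal S_s(\Lambda),\\
m&=\lceil(N\log N)^{1/3}\rceil,& b&=c_0n/m&&\text{for }\mathcal V(\Lambda).
\end{alignat*}
In both cases $\alpha\le\frac14$, so $d_{\mathrm{TV}}(Q_0,Q_1)\le m2^{-n}\to0$.

The mean $\bar\vartheta=m^{-1}\sum_i|\vartheta_i|$ has standard deviation at most $m^{-1/2}=o(a)$. With probability tending to one, therefore, $\bar\vartheta\le2\varepsilon a$ under $\pi_0$ and $a/4\le\bar\vartheta\le2a$ under $\pi_1$. For small $c_0$, the first choice of $(m,b)$ always gives $C_g\in\mathcal S_s(\Lambda)$. For the second, the length of $u\mapsto f_\cdot(u)$ is $\frac16bm\bar\vartheta\norm{W'}_1\le c_0\norm{W'}_1\le\Lambda$ on these events. Since $\norm g_1=b\bar\vartheta\norm W_1$, Definition~\ref{def:first} shows that \eqref{eq:test} applies with $\delta_N=\frac18c_1ab\norm W_1\asymp b/\log N$.
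\end{proof}

\subsection{The critical margin exponent}

Let $\mathcal M_\gamma(A)$ consist of the copulas with an $A$-Lipschitz density such that $\int_0^1\P(|L_t-L_t'|\le\delta)\,\dd t\le A\delta^\gamma$ for all $\delta>0$.

\begin{theorem}\label{thm:critical}
For $0<\gamma<1$ and all sufficiently large $A$,
\[
\Risk(\Rrho,\mathcal M_\gamma(A))=N^{-\min\{1/2,\,(1+\gamma)/3\}+o(1)} .
\]
The exponent is attained by $\Rrho(\hat C_N)$ with $m=\lfloor N^{1/3}\rfloor$.
\end{theorem}

\begin{proof}
The upper bound follows from Theorem~\ref{thm:linear}, since \eqref{eq:lipbound} holds uniformly on $\mathcal M_\gamma(A)$ for every $\gamma\in(0,1)$ and $\Psi$ is bounded. The lower bound $N^{-1/2}$ is the two-point bound for $g(u)=\vartheta(1-2u)$ with $\vartheta\in\{\frac12,\frac12+N^{-1/2}\}$, where $\Rrho=\vartheta/3$.

For the other lower bound fix $\beta>\frac13$. Let $J=\lceil N^{\beta\gamma}\log N\rceil$, let $m\asymp N^\beta$ be a multiple of $2J$, and let $b=1/m$. Let $g_0$ be continuous with mean zero and with slopes alternately $0$ and $-1$ on $2J$ equal intervals, which we call \emph{steps} and \emph{ramps}. In \eqref{eq:g} perturb only the steps. Take for $W$ the zigzag function through the values $0,1,0,-1,0$ at $0,\frac14,\frac12,\frac34,1$, so that $W(U)$ is uniform on $[-1,1]$. Use the priors of Lemma~\ref{lem:priors} with $\varepsilon=\frac1{16}$ and a fixed $n>2\beta/(3\beta-1)$, transformed by $x\mapsto\frac12(x+a/32)$. Their moments still match, and $|\vartheta_i|\ge a/64$. Their first absolute moments are at most $3a/64$ and at least $15a/64$, respectively. Lemma~\ref{lem:tv} gives $d_{\mathrm{TV}}(Q_0,Q_1)\to0$.

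The density of $C_g$ is $6$-Lipschitz. For large $N$, an interval of length $2\delta\le2$ meets the ranges of $g$ on at most $4J\delta+2$ steps. Each of them gives it mass at most $(2J)^{-1}\min\{1,64m\delta/a\}$, and the ramps give it mass at most $2\delta$. Hence
\[
\sup_y\P(|g(U)-y|\le\delta)\le4\delta+J^{-1}(64m\delta/a)^\gamma\le5\delta^\gamma .
\]
Since $(t(1-t))^{-\gamma}$ is integrable, $C_g\in\mathcal M_\gamma(A)$ with $A$ depending only on $\gamma$.

Now $2\Rrho(C_g)=\iint|g(u)-g(u')|\,\dd u\,\dd u'$, and we compare this with its value at $g_0$. Pairs on two ramps are unaffected. Pairs on two different steps contribute the same amount as before, because their order is preserved and the perturbation has mean zero on each step. The contribution of pairs on a step and a ramp changes by $O(b^2)$, because $y\mapsto\int_{\mathrm{ramps}}|y-g_0|$ has second derivative at most $2$. Pairs on the same step contributed nothing before. By Jensen's inequality and the triangle inequality they now contribute between $X$ and $2X$, where
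\[
X=\frac{\norm{g-g_0}_1}{2J}=\frac b{8J}\bigl(\E|\vartheta_i|+o_P(1)\bigr).
\]
As $15>2\cdot3$ and $b^2=o(b/J)$, inequality \eqref{eq:test} applies with $\delta_N\asymp b/J\asymp N^{-\beta(1+\gamma)}/\log N$. Let $\beta$ decrease to $\frac13$.
\end{proof}

\section{Optimal rates without a margin condition}\label{sec:upper}

By \eqref{eq:dual} it suffices to estimate $\int|f_t(u)-q|\,\dd u$ uniformly in $q$. A Fourier expansion reduces this to estimating $\exp(\ii sf_t(u))$. We write $f_t(u)$ approximately as a pilot estimate plus increments that become smaller and noisier, and expand each increment to its own degree.

\subsection{Exponentials of a sum of increments}

\begin{lemma}\label{lem:exp}
Let $K\ge2$, $0\le J\le\lceil\log_2K\rceil$, $b>0$ and $k_i=\lceil K2^{-i/2}\rceil$. Let $Z_{i,r}$, $0\le i\le J$, $1\le r\le k_i$, be independent real variables with $\E Z_{i,r}=e_i$, $|e_i|\le b2^{-i}$ and $\E Z_{i,r}^2\le b^22^i$. Put
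\[
T(s):=\prod_{i=0}^J\sum_{k=0}^{k_i}\frac{(\ii s)^k}{k!}Z_{i,1}\cdots Z_{i,k}.
\]
If $y:=3b|s|/K\le1$, then, with an absolute constant $A_0\ge1$,
\[
\bigl|\E T(s)-e^{\ii s(e_0+\dots+e_J)}\bigr|\le7y^2,\qquad\bigl(\E|T(s)-\E T(s)|^2\bigr)^{1/2}\le y\,e^{A_0K}.
\]
\end{lemma}

\begin{proof}
The mean of the $i$-th factor is the Taylor polynomial of $e^{\ii se_i}$ of degree $k_i\ge1$. Its error is at most
\[
\Bigl(\frac{e|se_i|}{k_i+1}\Bigr)^{k_i+1}\le\bigl(y2^{-i/2}\bigr)^{k_i+1}\le y^22^{-i}.
\]
The error of the product is therefore at most $e^{2y^2}-1\le7y^2$.

Every term of $T(s)-1$ has positive degree in $s$. By independence and $K2^{i/2}\le2^ik_i$, the $L^2$ norm of $T(s)-1$ is at most
\[
y\prod_i\sum_{k\le k_i}\frac{(K2^{i/2})^k}{k!}\le y\prod_i(2^ie)^{k_i}.
\]
Finally, $\sum_i(i+1)k_i\lesssim K+(J+1)^2\lesssim K$.
\end{proof}

\subsection{The minimax theorem}

\begin{theorem}[Minimax rates]\label{thm:minimax}
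Let $\Lambda>0$ and let $\mu$ be Lipschitz and of first order. Then
\begin{gather*}
\Risk(\mu,\mathcal V(\Lambda))\asymp(N\log N)^{-1/3},\qquad\Risk(\mu,\mathcal L_p(\Lambda))\asymp(N\log^2N)^{-1/3}\quad(1<p\le\infty),\\
(N\log^2N)^{-1/3}\lesssim\Risk(\mu,\mathcal L_1(\Lambda))\lesssim(N\log^2N)^{-1/3}(\log\log N)^{2/3}.
\end{gather*}
The same bounds hold for the estimation of $\Cr$ with loss $\norm\cdot$. For each class there is one stochastically increasing copula $\hat D$, computed from the ranks, such that $\mu(\hat D)$ attains the upper bound for all Lipschitz $\mu$.
\end{theorem}

\begin{proof}
The lower bounds follow from Theorem~\ref{thm:lower}, the inclusion $\mathcal S_1(\Lambda)\subset\mathcal L_p(\Lambda)$ and the identity $\zeta_1=6\norm{\Cr-\Pi}$. It remains to construct $\hat D$, for large $N$.

Let $K=\log N/(10A_0)$. For $\mathcal L_p(\Lambda)$ let $J=\lceil\log_2K\rceil$. If $p=1$ put $a=1$ and $S=J$. If $p>1$ fix $a\in(1,\min\{p,2\})$ and put $S=1$. With $w_l=2^{-al}$ we have in both cases
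\begin{equation}\label{eq:sums}
\sum_{l=0}^J2^{-l}w_l^{-1/p}\lesssim S,\qquad\sum_{l=0}^J2^lw_l\lesssim S .
\end{equation}
Take $m=\lceil(SN/\log N)^{1/3}\rceil$. For $\mathcal V(\Lambda)$ take instead $J=0$, $S=w_0=1$ and $m=\lceil(N\log N)^{1/3}\rceil$. In all cases put $B=(Sm\log N/N)^{1/2}$. Then $B/K$ has the order of the asserted upper bound, and $2^{-J}/m\lesssim B/K$. For $\mathcal L_p(\Lambda)$ we have $B\asymp S/m$. We split the sample into three parts of size $\lfloor N/3\rfloor$.

\emph{Step 1 (cells).} Let $Q_U$ and $Q_V$ be the empirical quantile functions of $U$ and $V$ in the first part, extended by the identity outside $(0,1)$. With probability $1-O(N^{-1})$ both are uniformly within $\eta=N^{-1/2}\log N$ of the identity. We condition on a first part with this property.

Let $I_j(u)$ be the interval containing $u$ in the partition of $(0,1]$ into $m2^j$ equal intervals. The intervals of the finest level $J$ are called \emph{cells}. An observation \emph{belongs} to the cell $I=(s,s']$ if $Q_U(s)<U\le Q_U(s')$, which has probability at least $|I|/2$. Let $F_I(t)$ be the conditional probability of $V\le Q_V(t)$ given this event. Both events can be read off from the ranks. Let $F_j(u,\cdot)$ be the mean of the $F_I$ over the cells $I\subset I_j(u)$.

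Since $f_{t-\eta}\le f_{Q_V(t)}\le f_{t+\eta}$, the function $F_j(u,\cdot)$ is within $2\eta$, in $L^1(\mathbb R)$, of a mixture of functions $f_\cdot(u')$ with $|u'-u|\le2^{1-j}/m$. For $C\in\mathcal V(\Lambda)$, and hence in all our classes, this gives
\begin{equation}\label{eq:approx}
\int_0^1\!\!\int_0^1|F_J(u,t)-f_t(u)|\,\dd u\,\dd t\lesssim2^{-J}/m\lesssim B/K .
\end{equation}

\emph{Step 2 (increments that are uniformly small).} Let $H_lF(t)=w_l^{-1}\int_t^{t+w_l}F$. Put $D_l=\mathrm{Id}-H_l$ for $l\ge1$ and $D_0=\mathrm{Id}$. For $0\le i\le J$ define
\begin{equation}\label{eq:theta}
\theta_i:=F_i+\sum_{j=i+1}^JD_{j-i}(F_j-F_{j-1})=\sum_{j=i}^J\bigl(D_{j-i}-\one\{j<J\}D_{j+1-i}\bigr)F_j .
\end{equation}
Then $\theta_J=F_J$ and $\theta_J-\theta_i=\sum_{j>i}H_{j-i}(F_j-F_{j-1})$. For $C\in\mathcal L_p(\Lambda)$, Step~1 and H\"older's inequality give
\[
|H_l(F_j-F_{j-1})|\lesssim2^{-j}m^{-1}w_l^{-1/p}+\eta/w_l\lesssim2^{-j}m^{-1}w_l^{-1/p},
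\]
because $2^J$ and $1/w_J$ are bounded by powers of $\log N$. By \eqref{eq:sums},
\begin{equation}\label{eq:small}
|\theta_J(u,t)-\theta_i(u,t)|\lesssim B2^{-i}\qquad\text{for all }u,t .
\end{equation}
For $\mathcal V(\Lambda)$ this is trivial, as $J=0$.

\emph{Step 3 (their variance).} The variance depends on the conditional mass near $t$, which we measure by
\[
M(u,t):=1+\max\bigl\{w_l^{-1}\bigl(F_I(t+w_l)-F_I(t)\bigr):\ 1\le l\le J,\ I\subset I_0(u)\bigr\},
\]
with $M=1$ if $J=0$. Clearly $M\lesssim K^2$. If $J\ge1$, the cells in question satisfy $\norm{F_I-f_\cdot(u)}_1\lesssim1/m=o(w_J^2)$. By monotonicity,
\[
F_I(t+w_l)-F_I(t)\le H_lF_I(t+w_l)-H_lF_I(t-w_l)\le f_{t+2w_l}(u)-f_{t-w_l}(u)+w_l .
\]
The Hardy--Littlewood maximal inequality for the conditional law of $V$ given $U=u$ now shows that $\{t:M(u,t)>2+y\}$ has measure $O(1/y)$. Hence
\begin{equation}\label{eq:maximal}
\int_0^1M(u,t)^{1/2}\,\dd t\lesssim1\qquad\text{for every }u,
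\end{equation}
even if that law is singular.

From a block of $N'$ observations, estimate $F_I(t)$ by the mean of $Y(t)=\one\{V\le Q_V(t)\}$ over the first $n=\lfloor N'|I|/4\rfloor$ observations that belong to $I$. For the analysis we continue each block to an infinite independent sequence. The estimates are then unbiased, and independent across cells and blocks. We shall use at most $1+\log N$ blocks, each with $N'\gtrsim N/\log N$. By Chernoff's bound a continuation is needed only with probability $O(N^{-1})$, and on that event the estimator may be defined arbitrarily.

Inserting these estimates in \eqref{eq:theta} gives an unbiased estimator $\hat\theta_i$, which is a sum of independent contributions of single observations. The estimate of $F_j$ averages $n_j=n2^{J-j}$ of them. For $l\ge1$ we have $|D_lY(t)|\le Y(t+w_l)-Y(t)$, and so $\E|D_lY(t)|^2\le Mw_l$ for all $l\ge0$. Consider an observation in a cell of $I_j(u)\setminus I_{j+1}(u)$, where $i\le j\le J$ and $I_{J+1}=\emptyset$. By the second form of \eqref{eq:theta}, its contribution is bounded by $4/n$ and has $L^2$ norm at most
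\[
2\sum_{j'=i}^jn_{j'}^{-1}(Mw_{j'-i})^{1/2}\lesssim n_j^{-1}(Mw_{j-i})^{1/2},
\]
since $a<2$. There are at most $n_j$ such observations. By \eqref{eq:sums},
\begin{equation}\label{eq:var}
\Var\hat\theta_i(u,t)\lesssim M\sum_{j=i}^J\frac{w_{j-i}}{n_j}\lesssim\frac{MSm2^i}{N'} .
\end{equation}

\emph{Step 4 (the pilot).} Use the second part as one block, and call the resulting estimates $\tilde F_I$ and $\tilde\theta_0$. Define $\tilde M$ like $M$, with $\tilde F_I$ in place of $F_I$. With probability $1-O(N^{-1})$ we have $\norm{\tilde F_I-F_I}_\infty\le w_J/4$ for all cells, and then $|\tilde M-M|\le\frac12$ everywhere.

Fix $t$. Apply Bernstein's inequality with \eqref{eq:var}, note that $\log N/n=o(B)$, and take a union bound over the cells. With probability $1-O(N^{-1})$ this gives
\begin{equation}\label{eq:pilot}
|\tilde\theta_0(u,t)-\theta_0(u,t)|\lesssim B\,M(u,t)^{1/2}\qquad\text{for all }u .
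\end{equation}
We condition on a second part with these two properties.

\emph{Step 5 (the stop-loss transform).} Divide the third part into $\sum_ik_i\le\log N$ blocks of size $\lfloor N/(4\log N)\rfloor$, indexed by the pairs $(i,r)$ of Lemma~\ref{lem:exp}. From block $(i,r)$ compute, at $(u,t)$,
\[
Z_{0,r}=\hat\theta_0-\tilde\theta_0,\qquad Z_{i,r}=\hat\theta_i-\hat\theta_{i-1}\quad(i\ge1).
\]
Their means satisfy $e_0+\dots+e_J=F_J-\tilde\theta_0$. By \eqref{eq:small}, \eqref{eq:var} and \eqref{eq:pilot}, Lemma~\ref{lem:exp} applies with $b=b(u):=A_1B\tilde M(u,t)^{1/2}$, where $A_1$ depends only on the class. Let $T_u$ be the corresponding polynomial. We have
\[
\Theta_t(q)=\frac{t-q}2+\frac12\int_0^1|f_t(u)-q|\,\dd u,\qquad|z|=\frac12-\frac4{\pi^2}\sum_{j\ge1\text{ odd}}\frac{\cos\pi jz}{j^2}\quad(|z|\le1),
\]
and accordingly we define
\[
\check\Theta_t(q):=\frac{t-q}2+\frac14-\frac2{\pi^2}\sum_{j\ge1\text{ odd}}\frac{\operatorname{Re}(e^{-\ii\pi jq}X_j)}{j^2},\qquad X_j:=\int_{\{3\pi jb(u)\le K\}}e^{\ii\pi j\tilde\theta_0(u,t)}\,T_u(\pi j)\,\dd u .
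\]

Compare $\check\Theta_t(q)$ with $\frac12(t-q)+\frac12\int|F_J(u,t)-q|\,\dd u$. At the point $u$ the omitted frequencies contribute $O(b(u)/K)$. By Lemma~\ref{lem:exp}, the bias of the retained frequencies is at most
\[
\sum_{j\le K/(3\pi b(u))}\frac7{j^2}\Bigl(\frac{3\pi jb(u)}K\Bigr)^2\lesssim\frac{b(u)}K .
\]
The integrals over the $m$ intervals of level $0$ are independent, so the same lemma gives $\E|X_j-\E X_j|\lesssim j\,m^{-1/2}e^{A_0K}\sup_ub(u)/K$. Only $j\le N$ occur, $\sup_ub(u)\lesssim BK$, and $e^{A_0K}=N^{1/10}$. Thus
\[
\sum_jj^{-2}\,\E|X_j-\E X_j|\lesssim B\,m^{-1/2}N^{1/10}\log N=o(B/K).
\]
None of these three bounds depends on $q$. Conditionally on the first two parts we have therefore shown that
\[
\E\sup_q|\check\Theta_t(q)-\Theta_t(q)|\lesssim\frac BK\int_0^1M(u,t)^{1/2}\,\dd u+\int_0^1|F_J(u,t)-f_t(u)|\,\dd u .
\]
Truncate $\check\Theta_t$ to $[0,1]$, so that the excluded events cost $O(N^{-1})$ for each $t$. Integrating over $t$ and using \eqref{eq:approx} and \eqref{eq:maximal}, we obtain unconditionally
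\[
\E\int_0^1\sup_q|\check\Theta_t(q)-\Theta_t(q)|\,\dd t\lesssim B/K .
\]

\emph{Step 6 (back to copulas).} Put $\check D(x,t)=\min_{q\in[0,1]}\{xq+\check\Theta_t(q)\}$. By \eqref{eq:dual}, $\E\norm{\check D-\Cr}\lesssim B/K$. The stochastically increasing copulas are compact in the uniform norm, so they have a finite $N^{-1}$-net. Let $\hat D$ be an element of this net nearest to $\check D$ in $\norm\cdot$. Then $\norm{\hat D-\Cr}\le2\norm{\check D-\Cr}+N^{-1}$ and $\hat D^\uparrow=\hat D$, which proves all upper bounds.
\end{proof}

\begin{remark}[Comparison with the checkerboard estimator]
Let $N=m^3$ and $C=\Pi$. Then $\hat f_t(u)$ is the mean of a simple random sample of $m^2$ of the numbers $b_k$ in \eqref{eq:b}. By the central limit theorem for finite populations, $m(\hat f_t(u)-t)$ converges in law to $\mathcal N(0,t(1-t))$, and Fatou's lemma gives $\E\zeta_1(\hat C_N)\gtrsim N^{-1/3}$. Concavity of $\Cr-\Pi$ in its first argument gives $\kappa_\phi\gtrsim\zeta_1$, so the same bound holds for $\kappa_\phi$ and $R_\tau$. The bound of \citet{AnsariWiesel2026} is thus sharp for this estimator, and the estimator misses the minimax rate by a power of $\log N$. The construction of $\hat D$ serves to identify that rate; we make no claim about its performance at moderate sample sizes.
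\end{remark}

\begin{remark}[What remains open]
The case $p=1$ is critical for our construction, because no choice of $a$ makes both sums in \eqref{eq:sums} bounded. We do not know whether a power of $\log\log N$ is needed there. For Student copulas, Corollary~\ref{cor:elliptical} does not reach the resolution $N^{1/3}$. For $R_\tau$ we obtain the minimax bounds but no limit law.
\end{remark}

\section*{Statement on AI use}

This paper, including its proofs, was written by the AI system Claude (Anthropic). No result relies on numerical computation.

\begin{thebibliography}{99}

\bibitem[Ansari and Wiesel(2026)]{AnsariWiesel2026}
Ansari, J. and Wiesel, J. (2026). Dependence measures via adapted optimal transport: stability and rates of convergence. arXiv:2606.07354.

\bibitem[Audibert and Tsybakov(2007)]{AudibertTsybakov2007}
Audibert, J.-Y. and Tsybakov, A.~B. (2007). Fast learning rates for plug-in classifiers. \emph{Ann. Statist.}, 35:608--633.

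\bibitem[Cai and Low(2011)]{CaiLow2011}
Cai, T.~T. and Low, M.~G. (2011). Testing composite hypotheses, Hermite polynomials and optimal estimation of a nonsmooth functional. \emph{Ann. Statist.}, 39:1012--1041.

\bibitem[Chatterjee(2021)]{Chatterjee2021}
Chatterjee, S. (2021). A new coefficient of correlation. \emph{J. Amer. Statist. Assoc.}, 116:2009--2022.

\bibitem[Dette and Han(2026)]{DetteHan2026}
Dette, H. and Han, F. (2026). Efficient estimation of measures of functional dependence. arXiv:2610.25421.

\bibitem[Dette et~al.(2026)]{DKV2026}
Dette, H., Kroll, M. and Volgushev, S. (2026). Limiting properties of monotone rearrangements of estimators when the truth is flat. arXiv:2608.25811.

\bibitem[Dette et~al.(2013)]{DSS2013}
Dette, H., Siburg, K.~F. and Stoimenov, P.~A. (2013). A copula-based non-parametric measure of regression dependence. \emph{Scand. J. Stat.}, 40:21--41.

\bibitem[Han et~al.(2020)]{HJM2020}
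Han, Y., Jiao, J. and Mukherjee, R. (2020). On estimation of $L_r$-norms in Gaussian white noise models. \emph{Probab. Theory Related Fields}, 177:1243--1294.

\bibitem[Junker et~al.(2021)]{JGT2021}
Junker, R.~R., Griessenberger, F. and Trutschnig, W. (2021). Estimating scale-invariant directed dependence of bivariate distributions. \emph{Comput. Statist. Data Anal.}, 153:107058.

\bibitem[Lepski et~al.(1999)]{LNS1999}
Lepski, O., Nemirovski, A. and Spokoiny, V. (1999). On estimation of the $L_r$ norm of a regression function. \emph{Probab. Theory Related Fields}, 113:221--253.

\bibitem[Lin and Han(2022)]{LinHan2022}
Lin, Z. and Han, F. (2022). Limit theorems of Chatterjee's rank correlation. arXiv:2204.08031.

\bibitem[Luedtke and van~der Laan(2016)]{LuedtkeLaan2016}
Luedtke, A.~R. and van~der Laan, M.~J. (2016). Statistical inference for the mean outcome under a possibly non-unique optimal treatment strategy. \emph{Ann. Statist.}, 44:713--742.

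\bibitem[Mammen and Tsybakov(1999)]{MammenTsybakov1999}
Mammen, E. and Tsybakov, A.~B. (1999). Smooth discrimination analysis. \emph{Ann. Statist.}, 27:1808--1829.

\bibitem[Siburg(2026)]{Siburg2026}
Siburg, K.~F. (2026). Dependence measures as spectral risk measures. arXiv:2611.20028.

\bibitem[Strothmann et~al.(2024)]{SDS2024}
Strothmann, C., Dette, H. and Siburg, K.~F. (2024). Rearranged dependence measures. \emph{Bernoulli}, 30:1055--1078.

\bibitem[Trutschnig(2011)]{Trutschnig2011}
Trutschnig, W. (2011). On a strong metric on the space of copulas and its induced dependence measure. \emph{J. Math. Anal. Appl.}, 384:690--705.

\bibitem[van~der Vaart(1998)]{vdV1998}
van~der Vaart, A.~W. (1998). \emph{Asymptotic Statistics}. Cambridge University Press.

\end{thebibliography}

\end{document}
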